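\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in,top=0.8in,bottom=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\newcommand{\M}[1]{\mathcal{M}_{#1}}
\newcommand{\C}[1]{\mathbb{C}^{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\ident}{id}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Complementary zero-capacity channels are antidegradable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
M\"uller-Hermes and Singh~\cite{MHS} proved that two complementary PPT channels are entanglement breaking, and hence antidegradable. We show that antidegradability does not depend on the PPT assumption: a channel and its complement both have zero quantum capacity if and only if the channel is both degradable and antidegradable. This also characterizes the tripartite pure states from which one party cannot distill entanglement with either of the others by one-way communication, the configuration not characterized by Singh and Datta~\cite{SD}. The proof rests on a rigidity theorem for arbitrary channels: the Holevo quantities of the tensor powers of a channel determine it up to reversible post-processing and a transposition.
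\end{abstract}

\maketitle

Throughout, $\M{d}$ is the algebra of complex $d\times d$ matrices, $\one$ is its unit, and $\vartheta$ is the transposition $X\mapsto X^\top$. All dimensions are finite. A \emph{state} is a positive semidefinite matrix of trace one, and a \emph{channel} is a completely positive (CP) trace preserving map. A channel $\Phi$ is \emph{PPT} if $\vartheta\circ\Phi$ is CP as well, and \emph{entanglement breaking} if its Choi matrix $J(\Phi)=\sum_{i,j}\ketbra{i}{j}\otimes\Phi(\ketbra{i}{j})$ is separable. We write $H_+$ for the positive part of a Hermitian matrix $H$, and $S(X)=-\Tr X\log X$ for $X\geq 0$, with the natural logarithm. For a finite ensemble of input states $\mathcal{E}=\{p_i,X_i\}$, the \emph{Holevo quantity} is
\[
\chi(\Phi,\mathcal{E}):=S\Big(\sum_i p_i\Phi(X_i)\Big)-\sum_i p_i S(\Phi(X_i)).
\]

\begin{definition}
Let $\Phi:\M{d_A}\to\M{d_B}$ and $\Psi:\M{d_A}\to\M{d_C}$ be linear maps. We call them \emph{equivalent}, and write $\Phi\simeq\Psi$, if there are channels $\Omega$ and $\Omega'$ with
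\[
\Psi=\Omega\circ\Phi\quad\text{and}\quad\Phi=\Omega'\circ\Psi .
\]
We call them \emph{complementary channels} if $\Phi(X)=\Tr_C(LXL^\dagger)$ and $\Psi(X)=\Tr_B(LXL^\dagger)$ for some isometry $L:\C{d_A}\to\C{d_B}\otimes\C{d_C}$ and all $X$. In that case $\Phi$ is \emph{degradable} if a channel $\Omega$ as above exists, and \emph{antidegradable} if a channel $\Omega'$ as above exists.
\end{definition}

All complements of a channel are equivalent, so the last two notions do not depend on $L$. For a complementary pair $(\Phi,\Psi)$ and a state $X\in\M{d_A}^{\otimes n}$, let
\[
I_n(X):=S(\Phi^{\otimes n}(X))-S(\Psi^{\otimes n}(X))
\]
be the \emph{coherent information}. The quantum and private capacities of $\Phi$ are given by~\cite{Dev,CWY}
\begin{equation}\label{eq:capacities}
Q(\Phi)=\sup_{n,X}\frac1n I_n(X),\qquad
P(\Phi)=\sup_{n,\mathcal{E}}\frac1n\big[\chi(\Phi^{\otimes n},\mathcal{E})-\chi(\Psi^{\otimes n},\mathcal{E})\big].
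\end{equation}
They satisfy $0\leq Q(\Phi)\leq P(\Phi)$, and both vanish if $\Phi$ is antidegradable. Entanglement breaking channels are antidegradable~\cite{CRS}, and PPT channels have zero quantum capacity.

Hirche and Leditzky~\cite{HL} proved that $P(\Phi)\leq Q(\Phi)+Q(\Psi)$. Thus two complementary channels without quantum capacity have no private capacity either, and they proposed to look for non-antidegradable examples among pairs of PPT channels. M\"uller-Hermes and Singh~\cite{MHS} showed that such pairs are always entanglement breaking; for states, this goes back to Hayashi and Chen~\cite{HC}. The hypothesis was weakened by Singh and Datta~\cite{SD}, and further by An and Lee~\cite{AL}, who proved that the marginals $\rho_{AB}$ and $\rho_{AC}$ of a pure state are both separable if $\rho_{AB}$ is undistillable under two-way communication and $S(\rho_{AC})\geq S(\rho_C)$. In each of these results, one of the two marginals has to be two-way undistillable. They therefore do not decide the general form of the question raised in~\cite{HL}:

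\begin{question}\label{question}
If two complementary channels both have zero quantum capacity, must they be antidegradable?
\end{question}

The conclusion cannot be that they are entanglement breaking, since the qutrit Werner--Holevo channel is its own complement and is not PPT~\cite{SD,AL}. Nor is it enough to consider one of the two channels. Zhu and Wang~\cite{ZWa} recently found a channel with zero private capacity that is neither PPT nor antidegradable, and channels with zero private capacity can even superactivate~\cite{ZWb,UHE}. If $\Phi$ is already known to be degradable, then a positive answer follows from Petz's recovery theorem~\cite{Pet}; see, e.g.,~\cite[Section S5.3]{Lin}. In general, however, there is no map between the two outputs to start from.

We answer Question~\ref{question} affirmatively in Theorem~\ref{theorem:main}, by constructing the degrading maps from entropies alone. We will use two known results.

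\begin{lemma}\label{lemma:bippt}\cite[Corollary 6]{MHS}
If a channel and its complement are both PPT, then both are entanglement breaking.
\end{lemma}

\begin{lemma}\label{lemma:takesaki}\cite{Tak}
Let $\rho\in\M{d}$ be positive definite, and let $\mathcal{A}\subseteq\M{d}$ be a unital $*$-subalgebra with $\rho^{it}\mathcal{A}\rho^{-it}=\mathcal{A}$ for all $t\in\mathbb{R}$. Then there is a unital CP map $E:\M{d}\to\mathcal{A}$ such that $E(AZ)=AE(Z)$ and $\Tr[\rho E(Z)]=\Tr[\rho Z]$ for all $A\in\mathcal{A}$ and $Z\in\M{d}$.
\end{lemma}

Call a channel $\Phi$ \emph{non-degenerate} if $\Phi(\one)$ is positive definite. This property passes to tensor powers, and it implies that $\Phi(R)$ is positive definite whenever $R$ is. Any channel becomes non-degenerate when its output space is restricted to the support of $\Phi(\one)$. This changes neither the output entropies nor the equivalence classes of $\Phi$ and $\vartheta\circ\Phi$.

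In the next four lemmas, no complementarity is assumed. The first passes from entropies to positive parts, in the opposite direction to Frenkel's integral formula for the relative entropy~\cite{Fre}.

\begin{lemma}\label{lemma:positive}
Let $\Phi$ and $\Psi$ be non-degenerate channels on $\M{d_A}$ with $\chi(\Phi,\mathcal{E})=\chi(\Psi,\mathcal{E})$ for all ensembles $\mathcal{E}$. Then $\Tr\Phi(H)_+=\Tr\Psi(H)_+$ for every Hermitian $H\in\M{d_A}$.
\end{lemma}
\begin{proof}
For $X\geq0$, put $F(X)=S(\Phi(X))-S(\Psi(X))$. The hypothesis says that $F$ is affine on states. Since both maps preserve the trace, $F(tX)=tF(X)$ for $t\geq0$. Hence $F$ is additive on the positive cone, and there are $a,b\in\mathbb{R}$ such that $F(H+t\one)=a+bt$ for all $t>\|H\|$.

Let $f(w)=w\log w$, where $-\pi/2<\arg w<3\pi/2$, and let $f(0)=0$. This function is continuous on the closed upper half-plane. Define
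\[
G(z):=\Tr f\big(\Psi(H+z\one)\big)-\Tr f\big(\Phi(H+z\one)\big),
\]
where $\Tr f$ denotes the sum of the values of $f$ at the eigenvalues, counted with algebraic multiplicity. If $v$ is a unit eigenvector of $\Phi(H+z\one)$ with eigenvalue $\lambda$, then $\operatorname{Im}\lambda=\operatorname{Im}z\cdot\langle v|\Phi(\one)|v\rangle$. So for $\operatorname{Im}z>0$ all eigenvalues lie in the open upper half-plane, and the same holds for $\Psi$. By the holomorphic functional calculus, $G$ is holomorphic on the open upper half-plane and in a neighbourhood of the ray $(\|H\|,\infty)$. By continuity of eigenvalues, it is continuous on the closed upper half-plane.

On the ray, $G(t)=F(H+t\one)=a+bt$. The identity theorem gives $G(z)=a+bz$ for $\operatorname{Im}z>0$, so $G(0)=a$ is real. For real $x$ we have $\operatorname{Im}f(x)=\pi\min\{x,0\}$. Thus the negative eigenvalues of $\Phi(H)$ and of $\Psi(H)$ have the same sum. As the two matrices have equal traces, the claim follows.
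\end{proof}

For $\sigma\geq0$, a positive definite $\rho$ and an integer $k\geq2$, we set
\[
W_k(\sigma,\rho):=\Tr\big[(\rho^{\frac1k-1}\sigma)^k\big],\qquad
V_k(\sigma,\rho):=k(k-1)\int_0^\infty\gamma^{k-2}\Tr(\sigma-\gamma\rho)_+\,d\gamma .
\]
The quantity $W_k$ is the trace functional in the sandwiched R\'enyi divergence of order $k$. The following lemma is due to Hirche and Tomamichel~\cite{HT}. We include a short proof in the form that we need.

\begin{lemma}\label{lemma:renyi}
We have $W_k(\sigma,\rho)=\lim_{m\to\infty}V_k(\sigma^{\otimes m},\rho^{\otimes m})^{1/m}$.
\end{lemma}
\begin{proof}
If $\sigma$ and $\rho$ commute, then $V_k=W_k$, because $k(k-1)\int_0^\infty\gamma^{k-2}(p-\gamma q)_+\,d\gamma=p^kq^{1-k}$ for $p\geq0$ and $q>0$. In general, let $\rho$ have $v$ distinct eigenvalues, and let $\sigma'$ be the pinching of $\sigma$ by the spectral projections of $\rho$. Then $\sigma'$ is an average of conjugates of $\sigma$ by unitaries commuting with $\rho$, and $\sigma\leq v\sigma'$~\cite{Hay}. As functions of $\sigma\geq0$, both $V_k$ and $W_k$ are convex, increasing, and invariant under such conjugations. For $W_k$, this is seen by writing it as $\Tr[(\rho^\beta\sigma\rho^\beta)^k]$ with $\beta=(1-k)/(2k)$. Hence both $V_k(\sigma,\rho)$ and $W_k(\sigma,\rho)$ lie between $W_k(\sigma',\rho)$ and $v^kW_k(\sigma',\rho)$, so that
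\[
v^{-k}W_k(\sigma,\rho)\leq V_k(\sigma,\rho)\leq v^kW_k(\sigma,\rho).
\]
Now apply this to $\sigma^{\otimes m}$ and $\rho^{\otimes m}$. The quantity $W_k$ is multiplicative under tensor products, and $\rho^{\otimes m}$ has at most $(m+1)^v$ distinct eigenvalues.
\end{proof}

The functional $W_k$ is useful because it is both multiplicative and polynomial in $\sigma$. Fix a positive definite $R\in\M{d_A}$. For a positive map $\Lambda$ on $\M{d_A}$ with $\Lambda(R)$ positive definite, consider the multilinear form
\[
T^\Lambda_k(X_1,\dots,X_k):=\Tr\big[\Lambda(R)^{\frac1k-1}\Lambda(X_1)\,\Lambda(R)^{\frac1k-1}\Lambda(X_2)\cdots\Lambda(R)^{\frac1k-1}\Lambda(X_k)\big].
\]
It is invariant under cyclic shifts of its arguments, and
\begin{equation}\label{eq:reverse}
T_k^{\vartheta\circ\Lambda}(X_1,\dots,X_k)=T_k^\Lambda(X_k,\dots,X_1).
\end{equation}
We now study pairs of channels that satisfy
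\begin{equation}\label{eq:holevo}
\chi(\Phi^{\otimes n},\mathcal{E})=\chi(\Psi^{\otimes n},\mathcal{E})\quad\text{for all }n\in\N\text{ and all ensembles }\mathcal{E}\text{ in }\M{d_A}^{\otimes n}.
\end{equation}

\begin{lemma}\label{lemma:permutation}
Let $\Phi$ and $\Psi$ be non-degenerate channels satisfying~\eqref{eq:holevo}. For every positive definite $R$ and every $k\geq2$, there is a permutation $\pi\in S_k$ such that
\[
\forall X_1,\dots,X_k\in\M{d_A}:\quad T_k^\Psi(X_1,\dots,X_k)=T_k^\Phi(X_{\pi(1)},\dots,X_{\pi(k)}).
\]
\end{lemma}
\begin{proof}
Let $Z\in\M{d_A}^{\otimes n}$ be positive semidefinite. Apply Lemma~\ref{lemma:positive} to $\Phi^{\otimes nm}$, $\Psi^{\otimes nm}$ and $H=Z^{\otimes m}-\gamma R^{\otimes nm}$, integrate over $\gamma$, and let $m\to\infty$. By Lemma~\ref{lemma:renyi}, this gives
\[
W_k\big(\Phi^{\otimes n}(Z),\Phi(R)^{\otimes n}\big)=W_k\big(\Psi^{\otimes n}(Z),\Psi(R)^{\otimes n}\big).
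\]
Both sides are polynomials in the entries of $Z$, and they agree on an open set of Hermitian matrices. The identity therefore holds for all complex $Z$. Substituting $Z=\sum_{j=1}^k t_jX_j^{\otimes n}$ and comparing the coefficients of $t_1\cdots t_k$, we find
\[
\sum_{\pi\in S_k}T_k^\Phi(X_{\pi(1)},\dots,X_{\pi(k)})^n=\sum_{\pi\in S_k}T_k^\Psi(X_{\pi(1)},\dots,X_{\pi(k)})^n
\]
for every $n\in\N$. By Newton's identities, two lists of $k!$ complex numbers with the same power sums agree up to order. In particular,
\[
\prod_{\pi\in S_k}\Big(T_k^\Psi(X_1,\dots,X_k)-T_k^\Phi(X_{\pi(1)},\dots,X_{\pi(k)})\Big)=0
\]
for all $X_1,\dots,X_k$. A polynomial ring has no zero divisors, so one factor vanishes identically.
\end{proof}

The key observation is that, for a noncommutative range, $T_k^\Phi$ detects which of its arguments are neighbours. This leaves only two possibilities.

\begin{lemma}\label{lemma:dihedral}
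Let $\Phi$ and $\Psi$ be non-degenerate channels satisfying~\eqref{eq:holevo}. There is a positive definite $R$ such that, for every $k\geq3$, we have $T_k^\Psi=T_k^\Phi$ or $T_k^\Psi=T_k^{\vartheta\circ\Phi}$.
\end{lemma}
\begin{proof}
If the range of $\Phi$ is commutative, then $T_k^\Phi$ is symmetric for any $R$, and Lemma~\ref{lemma:permutation} gives $T_k^\Psi=T_k^\Phi$. Otherwise, since positive definite matrices span $\M{d_A}$, we can choose positive definite $R$ and $Y$ such that $\rho:=\Phi(R)$ does not commute with $\Phi(Y)$. In an eigenbasis of $\rho$, with eigenvalues $r_i$, we have
\[
c(s):=\Tr\big[\rho^{s-1}\Phi(Y)\rho^{-s}\Phi(Y)\big]=\sum_{i,j}\frac{|\Phi(Y)_{ij}|^2}{r_i}\Big(\frac{r_i}{r_j}\Big)^s .
\]
This function satisfies $c(s)=c(1-s)$. It is strictly convex on $\mathbb{R}$, because $\Phi(Y)_{ij}\neq0$ for some $i,j$ with $r_i\neq r_j$.

For a pair $e=\{p,q\}\subseteq\{1,\dots,k\}$ with $p<q$, let $u^\Phi(e)$ be the value of $T_k^\Phi$ with $Y$ in positions $p$ and $q$, and $R$ in all other positions. Each $R$ contributes a factor $\rho^{1/k}$, so
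\[
u^\Phi(\{p,q\})=c\Big(\frac{q-p}{k}\Big).
\]
By symmetry and strict convexity, the maximizers of $u^\Phi$ are exactly the pairs with $q-p\in\{1,k-1\}$. These are the edges of the cycle graph on $1,\dots,k$. Define $u^\Psi$ in the same way. The corresponding function of $s$ is again symmetric and convex, so every edge is a maximizer of $u^\Psi$.

If $\pi$ is the permutation from Lemma~\ref{lemma:permutation}, then $u^\Psi(e)=u^\Phi(\pi^{-1}(e))$ for all pairs $e$. Thus $\pi^{-1}$ sends maximizers of $u^\Psi$ to maximizers of $u^\Phi$, and in particular edges to edges. It follows that $\pi$ is a rotation or a reflection of the cycle. Cyclic invariance and~\eqref{eq:reverse} finish the proof.
\end{proof}

We are ready for the two main results. The first concerns arbitrary channels. In terms of the regularized less noisy order (see~\cite{Wat,HL}), it says that this order is antisymmetric up to equivalence and transposition\footnote{Galke, van Luijk and Wilming~\cite{GLW} conjectured that a pair of states is determined by its sandwiched R\'enyi divergences up to interconversion by positive maps, and pointed out that transposition is invisible to these divergences. Theorem~\ref{theorem:rigidity} uses more data, namely all inputs of all tensor powers, and it neither relies on nor decides that conjecture.}. The last step of its proof follows a standard construction from the theory of sufficiency~\cite{Pet}; compare the description of equivalent statistical experiments by Connes cocycles in~\cite{GJ}.

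\begin{theorem}\label{theorem:rigidity}
Two channels $\Phi:\M{d_A}\to\M{d_B}$ and $\Psi:\M{d_A}\to\M{d_C}$ satisfy~\eqref{eq:holevo} if and only if $\Psi\simeq\Phi$ or $\Psi\simeq\vartheta\circ\Phi$.
\end{theorem}
\begin{proof}
The Holevo quantity of an ensemble of output states cannot increase under a channel, and it does not change when all states are transposed. Since $(\vartheta\circ\Phi)^{\otimes n}(X)=\Phi^{\otimes n}(X)^\top$, either equivalence implies~\eqref{eq:holevo}.

Conversely, assume~\eqref{eq:holevo}. We may take both channels to be non-degenerate. With $R$ from Lemma~\ref{lemma:dihedral}, there is $\Lambda\in\{\Phi,\vartheta\circ\Phi\}$ such that $T_k^\Psi=T_k^\Lambda$ for infinitely many $k$. Put $\rho=\Lambda(R)$ and $\tau=\Psi(R)$, and fix $X_1,\dots,X_r\in\M{d_A}$. Write such a $k\geq r$ as a sum $m_1+\dots+m_r$ of positive integers, and insert $m_j-1$ copies of $R$ in front of each $X_j$. Then $T_k^\Lambda=T_k^\Psi$ becomes
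\begin{equation}\label{eq:correlators}
\Tr\big[\rho^{s_1-1}\Lambda(X_1)\cdots\rho^{s_r-1}\Lambda(X_r)\big]=\Tr\big[\tau^{s_1-1}\Psi(X_1)\cdots\tau^{s_r-1}\Psi(X_r)\big]
\end{equation}
with $s_j=m_j/k$. As $k$ ranges over an infinite set, these points are dense in the probability simplex. Both sides are entire functions of $(s_1,\dots,s_r)$. By continuity and the identity theorem, \eqref{eq:correlators} holds for all complex $s_j$ with $\sum_js_j=1$.

For $X\in\M{d_A}$ and $z\in\mathbb{C}$, define
\[
a(X,z):=\rho^{z-1}\Lambda(X)\rho^{-z},\qquad b(X,z):=\tau^{z-1}\Psi(X)\tau^{-z},
\]
and let $\mathcal{A}\subseteq\M{d_B}$ and $\mathcal{B}\subseteq\M{d_C}$ be the algebras generated by these two families. We have
\[
a(R,z)=\one,\qquad a(X,z)^\dagger=a(X^\dagger,1-\bar z),\qquad\rho^{it}a(X,z)\rho^{-it}=a(X,z+it),
\]
and the same relations hold for $b$ and $\tau$. Hence Lemma~\ref{lemma:takesaki} applies to $(\mathcal{A},\rho)$ and to $(\mathcal{B},\tau)$. Moreover, taking $s_1=1+z_1-z_r$ and $s_j=z_j-z_{j-1}$ for $j\geq2$ in~\eqref{eq:correlators} gives
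\[
\Tr\big[\rho\,a(X_1,z_1)\cdots a(X_r,z_r)\big]=\Tr\big[\tau\,b(X_1,z_1)\cdots b(X_r,z_r)\big].
\]
Let $A$ be a noncommutative polynomial in the matrices $a(X,z)$, and let $B$ be the same polynomial in the matrices $b(X,z)$. The last identity shows that $\Tr[\rho A]=\Tr[\tau B]$ and $\Tr[\rho A^\dagger A]=\Tr[\tau B^\dagger B]$. Since $\rho$ and $\tau$ are positive definite, $A=0$ if and only if $B=0$. Therefore $a(X,z)\mapsto b(X,z)$ extends to a unital $*$-isomorphism $\alpha:\mathcal{A}\to\mathcal{B}$ with $\Tr[\tau\alpha(A)]=\Tr[\rho A]$.

Let $E:\M{d_C}\to\mathcal{B}$ be the map from Lemma~\ref{lemma:takesaki}. Then $\alpha^{-1}\circ E$ is unital and CP, so its adjoint $\Omega:\M{d_B}\to\M{d_C}$ is a channel. Using $\Lambda(X)=\rho\,a(X,0)$ and $\Psi(X)=\tau\,b(X,0)$, we obtain for all $Z\in\M{d_C}$ that
\begin{align*}
\Tr\big[\Omega(\Lambda(X))Z\big]&=\Tr\big[\rho\,a(X,0)\,\alpha^{-1}(E(Z))\big]=\Tr\big[\tau\,b(X,0)E(Z)\big]\\
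&=\Tr\big[\tau E(b(X,0)Z)\big]=\Tr\big[\Psi(X)Z\big].
\end{align*}
Thus $\Psi=\Omega\circ\Lambda$. Exchanging $\mathcal{A}$ and $\mathcal{B}$ gives a channel $\Omega'$ with $\Lambda=\Omega'\circ\Psi$.
\end{proof}

For a complementary pair, the transposed alternative leads to exactly the situation treated in~\cite{MHS}.

\begin{theorem}\label{theorem:main}
For complementary channels $\Phi:\M{d_A}\to\M{d_B}$ and $\Psi:\M{d_A}\to\M{d_C}$, the following are equivalent:
\begin{itemize}
\item[(i)] $Q(\Phi)=Q(\Psi)=0$.
\item[(ii)] $P(\Phi)=0$, and $S(\Phi(R))\geq S(\Psi(R))$ for some positive definite state $R$.
\item[(iii)] $\Phi$ is both degradable and antidegradable, that is, $\Phi\simeq\Psi$.
\end{itemize}
\end{theorem}
\begin{proof}
Exchanging $\Phi$ and $\Psi$ changes the sign of $I_n$. By~\eqref{eq:capacities}, condition (i) therefore says that $I_n$ vanishes identically for every $n$.

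Assume (i). Then~\eqref{eq:holevo} holds, and Theorem~\ref{theorem:rigidity} gives $\Psi\simeq\Phi$ or $\Psi\simeq\vartheta\circ\Phi$. The first case is (iii). In the second case, there are channels with $\Psi=\Omega\circ\vartheta\circ\Phi$ and $\vartheta\circ\Phi=\Omega'\circ\Psi$. The latter equation shows that $\Phi$ is PPT. The former shows that $\vartheta\circ\Psi=(\vartheta\circ\Omega\circ\vartheta)\circ\Phi$ is CP, so $\Psi$ is PPT too. By Lemma~\ref{lemma:bippt}, both channels are entanglement breaking. Hence both are antidegradable, which is again (iii).

Assume (iii). Both channels are antidegradable, so their private and quantum capacities vanish. In particular $I_1$ is identically zero, and (ii) holds.

Finally, assume (ii). For an ensemble $\mathcal{E}=\{p_i,X_i\}$, we have
\[
\chi(\Phi^{\otimes n},\mathcal{E})-\chi(\Psi^{\otimes n},\mathcal{E})=I_n\Big(\sum_ip_iX_i\Big)-\sum_ip_iI_n(X_i).
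\]
So $P(\Phi)=0$ means that each $I_n$ is convex, as noted in~\cite{Wat}. Since $I_n$ vanishes on pure states, $I_n\leq0$. Given any state $X\in\M{d_A}^{\otimes n}$, we can write $R^{\otimes n}=pX+(1-p)X'$ with $p\in(0,1)$ and a state $X'$. Then
\[
0\leq nI_1(R)=I_n(R^{\otimes n})\leq pI_n(X)+(1-p)I_n(X')\leq pI_n(X)\leq0 .
\]
Thus $I_n(X)=0$, which proves (i).
\end{proof}

Antidegradable channels are closed under tensor products. Hence the channels for which the bound $P(\Phi)\leq Q(\Phi)+Q(\Psi)$ certifies zero private capacity can never superactivate each other, whatever the reason for their vanishing quantum capacities. The theorem can also be read as a criterion for positive capacity.

\begin{corollary}\label{corollary:positive}
Let $\Phi$ and $\Psi$ be complementary channels that are not equivalent. Then at least one of them has positive quantum capacity. If, in addition, $S(\Phi(R))=S(\Psi(R))$ for some positive definite state $R$, then both have positive private capacity.
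\end{corollary}
\begin{proof}
Apply Theorem~\ref{theorem:main} to the pairs $(\Phi,\Psi)$ and $(\Psi,\Phi)$.
\end{proof}

We turn to states. Let $D_\to$ denote the entanglement distillable with classical communication from the party $A$ only. Singh and Datta~\cite{SD} consider four configurations for a pure state on $ABC$, according to whether each of the links $AB$ and $AC$ carries one-way or two-way communication. They characterize undistillability in the three configurations that contain a two-way link, and show that the fourth behaves differently. The next corollary characterizes the fourth.

\begin{corollary}\label{corollary:states}
Let $\rho_{AB}$ and $\rho_{AC}$ be the marginals of a pure state $\ket{\psi}$ on $ABC$. Then $D_\to(\rho_{AB})=D_\to(\rho_{AC})=0$ if and only if there are channels $\Omega$ and $\Omega'$ with
\[
\rho_{AC}=(\ident\otimes\,\Omega)(\rho_{AB})\quad\text{and}\quad\rho_{AB}=(\ident\otimes\,\Omega')(\rho_{AC}).
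\]
\end{corollary}
\begin{proof}
If such channels exist, then both states are antidegradable, and so $D_\to$ vanishes on them~\cite{LDS}.

For the converse, we restrict $A$ to the support of $\rho_A$ and write $\ket{\psi}=(\rho_A^{1/2}\otimes L)\sum_i\ket{ii}$ with an isometry $L$. Let $\Phi$ and $\Psi$ be the complementary channels defined by $L$. Then $\rho_{AB}$ and $\rho_{AC}$ are obtained from $J(\Phi)$ and $J(\Psi)$ by multiplying with $\rho_A^{1/2}\otimes\one$ on both sides. Let $X\in\M{d_A}^{\otimes n}$ be a state, and choose $\varepsilon>0$ such that
\[
M=\varepsilon\,(X^\top)^{1/2}(\rho_A^{-1/2})^{\otimes n}
\]
is a contraction. As in~\cite{SD}, the party $A$ applies a filter, here $M$, to $n$ copies and announces whether it succeeded. With probability $\varepsilon^2$, the result is a pure state whose marginals on $B^n$ and $C^n$ are $\Phi^{\otimes n}(X)$ and $\Psi^{\otimes n}(X)$. The hashing inequality~\cite{DW}, applied to the successful blocks, gives
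\[
D_\to(\rho_{AB})\geq\frac{\varepsilon^2}{n}I_n(X)\quad\text{and}\quad D_\to(\rho_{AC})\geq-\frac{\varepsilon^2}{n}I_n(X).
\]
If both left-hand sides vanish, then every $I_n$ is identically zero. Theorem~\ref{theorem:main} then gives $\Phi\simeq\Psi$, and the channels realizing this equivalence have the required property.
\end{proof}

Two examples show that Theorem~\ref{theorem:main} cannot be sharpened in the obvious ways. First, equivalent complementary channels need not be related by an isometry. The qubit-input channels
\[
\Phi(X)=\tfrac12X\oplus\tfrac14\Tr(X)\one_2\quad\text{and}\quad\Psi(X)=\tfrac12\Tr(X)\oplus\big(\tfrac14X\otimes\one_2\big)
\]
are complementary and equivalent, but $\Phi(\one)$ has rank $4$ while $\Psi(\one)$ has rank $5$.

Second, the capacities in (i) cannot be replaced by their single-letter versions. Let $0<x<y$ with $x^2+y^2=1$, and consider the matrices
\[
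K_0=\tfrac1{\sqrt3}\one,\qquad K_1=K=x\ketbra{0}{1}+y\ketbra{1}{2}
\]
in $\M{3}$. The matrix $K$ is a standard example of one that is not unitarily equivalent to its transpose (see~\cite{GT}). Since $K_0$ and $K_1$ are orthonormal, $L\ket{j}=\sum_{u,v}(K_j)_{uv}\ket{u}\ket{v}$ defines an isometry $\C{2}\to\C{3}\otimes\C{3}$. Its channels are given by $\Phi(\ketbra{i}{j})=K_iK_j^\dagger$ and $\Psi(\ketbra{i}{j})=(K_j^\dagger K_i)^\top$. For a state $X$ with $X_{11}>0$, put $N=K+X_{01}\one/(\sqrt3X_{11})$. Completing the square yields
\[
\Phi(X)=X_{11}NN^\dagger+\frac{\det X}{3X_{11}}\one,\qquad\Psi(X)^\top=X_{11}N^\dagger N+\frac{\det X}{3X_{11}}\one .
\]
These matrices have the same spectrum. By continuity, $I_1$ vanishes on all states.

Nevertheless, $\Phi$ is not degradable. Indeed, if $\Psi=\Omega\circ\Phi$ for a channel $\Omega$, then $\Omega(\one)=\one$, $\Omega(K)=K^\top$ and $\Omega(KK^\dagger)=\Omega(K)\Omega(K)^\dagger$. The Schwarz inequality $\Omega(K^\dagger K)\geq\Omega(K)^\dagger\Omega(K)$ is an equality as well, since both sides have trace one. Thus $K$ lies in the multiplicative domain of $\Omega$~\cite{Cho}, and the trace of any word in $K$ and $K^\dagger$ is unchanged when $K$ is replaced by $K^\top$. But $\Tr[KK^\dagger K^2(K^\dagger)^2]$ equals $x^4y^2$, and it equals $x^2y^4$ after this replacement, a contradiction. By Corollary~\ref{corollary:positive}, both channels have positive private capacity and at least one has positive quantum capacity, although their coherent information is zero on every single-copy input. We do not know whether the vanishing of $I_n$ for some fixed $n\geq2$ already forces $\Phi\simeq\Psi$.

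\end{document}
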